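\documentclass[10pt, oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\MMM{\mathcal{M}}
\def\UUU{\mathcal{U}}

\title{Freiman's lemma in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiman's lemma gives the least possible doubling of a finite subset of $\RR^d$
lying on no hyperplane. We find the optimal constant for large sets lying on no
hypersurface of degree at most $k$, for every $k$ and all sufficiently large $d$.
This solves, in high dimension, a problem of Lim, Mudgal, Pohoata and Shao on sets
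containing a discrete simplex. For their companion problem on the permutohedron, we
show that the optimal constant is $2^{d-(1+o(1))d/\log_2 d}$. The previous lower
bound had order $2^{d/4}$.
\end{abstract}

\maketitle

\section{Introduction}

The {\em sumset} of a finite set $A\subset\RR^d$ is $A+A:=\{a+a':a,a'\in A\}$, and the
ratio $|A+A|/|A|$ is the {\em doubling} of $A$. Sets of small doubling tend to be
low-dimensional, so a set containing a high-dimensional configuration must have large
doubling. We measure this effect for two configurations: the lattice points of a
dilated simplex and the vertices of the permutohedron.

\subsection{Freiman's lemma and an analogue in degree $k$}

The model for all such results is the following inequality \cite{Freiman}.

\medskip
\noindent{\bf Freiman's Lemma.}
{\it If a finite set $A\subset\RR^d$ lies on no affine hyperplane, then
$$|A+A|\geq (d+1)|A|-\binom{d+1}{2}.$$}

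For a finite set $U\subset\ZZ^d$, let $K(U)$ be the supremum of the constants $K$ such that
$$|A+A|\geq K|A|-O(1)\qquad\text{for all finite $A$ with }U\subseteq A\subset\ZZ^d.$$
Freiman's lemma is sharp, and says that $K(U)=d+1$ when $U$ is the vertex set of a
unimodular simplex. Green and Tao \cite[Prop.~4.1]{GreenTao} showed that
$K(\{0,1\}^d)\geq 2^{d/2}$. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} extended this
to $K(U)\geq|U|^{1/2}$ for every $U\subseteq\{0,1\}^d$. Recently Lim, Mudgal, Pohoata and
Shao \cite{LMPS} computed $K(\{0,1\}^d)$ exactly. They asked for the optimal constant in
three further cases: the permutohedron and, for fixed $k$, the box $\{0,\dots,k\}^d$ and
the discrete simplex
$$\Delta_{d,k}:=\{a\in\ZZ_{\geq0}^d: a_1+\cdots+a_d\leq k\}.$$

For the simplex, applying \cite{MRSZ} to $\Delta_{d,k}\cap\{0,1\}^d$ gives a lower bound of
order $d^{k/2}$. The true order is $d^k$, and the exact answer is
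\begin{equation}\label{eq:C}
C_{d,k}:=2\binom{d+2k-1}{2k}\Big/\binom{d+k-1}{k}
=\frac{2\cdot k!}{(2k)!}\,(d+k)(d+k+1)\cdots(d+2k-1).
\end{equation}
In fact $A$ need not contain a simplex, or lie in a lattice.

\begin{thm}\label{thm:simplex}
For each $k\geq1$ there is a $d_0(k)$ such that the following holds for all $d\geq d_0(k)$.
If no nonzero polynomial of degree at most $k$ vanishes on the finite set $A\subset\RR^d$, then
$$|A+A|\geq C_{d,k}\,|A|-O_{d,k}(1).$$
The constant $C_{d,k}$ is optimal, and $K(\Delta_{d,k})=C_{d,k}$.
\end{thm}

\noindent{\bf Example.}
For $k=1$ one recovers Freiman's constant $C_{d,1}=d+1$. For $k=2$ and large $d$, a set
lying on no quadric has
$$|A+A|\geq\frac{(d+2)(d+3)}{6}\,|A|-O_d(1).$$
For any $k$, the cylinders $A=\{0,\dots,L\}\times\Delta_{d-1,k}$ with $L\geq k$ contain
$\Delta_{d,k}$ and satisfy
\begin{equation}\label{eq:cylinder}
|A+A|=(2L+1)\binom{d+2k-1}{2k}=C_{d,k}|A|-\binom{d+2k-1}{2k}.
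\end{equation}

Some lower bound on $d$ is necessary in Theorem~\ref{thm:simplex}; see
Remark~\ref{rmk:small-d}. We do not determine $K(\Delta_{d,k})$ for $d<d_0(k)$.

\subsection{The permutohedron}

Let $\Pi_d\subset\ZZ^d$ be the set of the $d!$ permutations of $(1,2,\dots,d)$. It is noted in
\cite{LMPS} that $\Pi_d$ contains an affine cube of dimension $\lfloor d/2\rfloor$ and none of
higher dimension. The results for cubes therefore give a lower bound of order $2^{d/4}$ for
$K(\Pi_d)$. The problem posed there is to improve this bound, and then to determine
$K(\Pi_d)$ more precisely.

\begin{thm}\label{thm:perm}
Every finite set $A\subset\RR^d$ containing $\Pi_d$ satisfies
$$|A+A|\geq\tfrac12\min_{0\leq z\leq d}\big(2^{d-z}+z!\big)\cdot|A|.$$
Furthermore,
$$\log_2K(\Pi_d)=d-\frac{d}{\log_2d}+O\left(\frac{d\log\log d}{\log^2d}\right).$$
\end{thm}

This identifies the exponential growth rate of $K(\Pi_d)$ and the second term of its
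logarithm. It falls short of an exact formula.

\subsection{Monomials and random factorizations}

Both proofs begin by trading $A$ for a set of $|A|$ monomials whose doubling is no larger.
Under this trade, the hypothesis of Theorem~\ref{thm:simplex} produces all monomials of
degree at most $k$, and $\Pi_d$ produces a box with $d!$ elements.

Theorem~\ref{thm:perm} then follows from a short count. Theorem~\ref{thm:simplex} is more
delicate, since there are competing configurations whose doubling is within a factor
$1+O_k(1/d)$ of $C_{d,k}$. We factor monomials of degree $2k$ at random, using P\'olya's urn.
This gives the exact constant for the monomials that occur in cylinders. A dichotomy for the
urn (Lemma~\ref{lem:dichotomy}) is the main step in showing that all other monomials cost more.

Section~\ref{sec:background} recalls the passage to monomials, compressions, and the urn.
Section~\ref{sec:lemmas} contains two counting lemmas.
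Sections~\ref{sec:simplex} and~\ref{sec:perm} prove Theorems~\ref{thm:simplex}
and~\ref{thm:perm}, respectively.

\section{Background}\label{sec:background}

Monomials will be in the variables $y_1,y_2,\dots$, and $a_i$ denotes the exponent of $y_i$ in
the monomial $a$. For sets $B,B'$ of monomials, put $BB':=\{bb':b\in B,\,b'\in B'\}$ and
$B^2:=BB$.

\subsection{Lowest terms of exponential sums}

Fix a graded monomial order with $y_1\prec\cdots\prec y_d$. Every nonzero power series has a
least monomial, and the least monomial of a product is the product of the least monomials.

\begin{definition}
For a finite set $A\subset\RR^d$, let $E_A\subset\RR[[y_1,\dots,y_d]]$ be the span of the series
$e^{\langle a,y\rangle}$ for $a\in A$. Let $A^\flat$ be the set of least monomials of the nonzero
elements of $E_A$.
\end{definition}

Lowest terms of exponential sums were used for interpolation by de Boor and Ron \cite{deBoorRon}.
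The set $A^\flat$ consists of the standard monomials of the vanishing ideal of $A$. Part (iii)
below is due to Gundlach \cite{Gundlach}. We give the argument by which Reiner and Rhoades
\cite[\S4]{ReinerRhoades} prove its analogue for harmonic spaces.

\begin{prop}\label{prop:flat}
Let $A\subset\RR^d$ be finite.
\begin{itemize}
\item[(i)] $|A^\flat|=|A|$.
\item[(ii)] $A^\flat$ is closed under taking divisors.
\item[(iii)] $(A^\flat)^2\subseteq(A+A)^\flat$, and hence $|(A^\flat)^2|\leq|A+A|$.
\item[(iv)] If no nonzero polynomial of degree at most $k$ vanishes on $A$, then $A^\flat$
contains every monomial of degree at most $k$.
\end{itemize}
\end{prop}

\begin{proof}
Distinct exponentials are linearly independent, so (i) follows by row reduction. For (ii), the
space $E_A$ is closed under $\partial/\partial y_i$. If $f$ has least monomial $b$ and
$y_i\mid b$, then $\partial f/\partial y_i$ has least monomial $b/y_i$. Part (iii) holds because
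$E_A\cdot E_A\subseteq E_{A+A}$.

For (iv), a linear functional on Taylor polynomials of order $k$ has the form
$f\mapsto(P(\partial)f)(0)$ with $\deg P\leq k$. It sends $e^{\langle a,y\rangle}$ to $P(a)$. By
hypothesis no nonzero such functional kills $E_A$. Hence each monomial of degree at most $k$ is
the Taylor polynomial of order $k$ of an element of $E_A$, and so is its least monomial.
\end{proof}

If a finite set $B$ of monomials is closed under taking divisors, then
\begin{equation}\label{eq:halving}
\text{the monomials $a^2/v$, for $a\in B$ and $v$ a squarefree divisor of $a$, are distinct
elements of $B^2$.}
\end{equation}
Indeed, $a$ is recovered from $a^2/v$ by halving the exponents and rounding up.

\subsection{Stable sets and compressions}

Call a finite set of monomials {\em stable} if it is closed under taking divisors and under
replacing a factor $y_j$ by $y_i$ with $i<j$. The next statement is a routine application of
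compressions, as in \cite{BollobasLeader,Freiman,GardnerGronchi}.

\begin{prop}\label{prop:stable}
Let $B_0$ be a finite set of monomials in $y_1,\dots,y_d$ containing all monomials of degree at
most $k$. Then there is a stable set $B$, also containing these monomials, with $|B|=|B_0|$ and
$|B^2|\leq|B_0^2|$.
\end{prop}

\begin{proof}
Put $y_0:=1$ and fix $0\leq i<j\leq d$. Partition the monomials into {\em strings}, two monomials
lying in the same string when their ratio is a power of $y_j/y_i$. Within a string, a monomial is
determined by its exponent of $y_j$. Compress $B_0$ by replacing its $m$ elements in each string by
those with exponents $0,1,\dots,m-1$. This preserves the size of $B_0$, and keeps all monomials of
degree at most $k$.

The product of two strings lies in a single string. If $B_0$ has $m\geq1$ and $m'\geq1$ elements in
the two factors, then $B_0^2$ has at least $m+m'-1$ elements in that string. After compression, the
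corresponding products have exponents $0,\dots,m+m'-2$. So compression does not increase $|B_0^2|$.

A compression that changes the set decreases $\sum_{a\in B_0}\sum_l l\,a_l$. We therefore reach a
set fixed by all compressions, and such a set is stable.
\end{proof}

\subsection{P\'olya's urn}\label{sec:urn}

Let $\MMM_m$ be the set of monomials of degree $m$ in $y_1,\dots,y_N$, so that
$|\MMM_m|=\binom{N+m-1}{m}$. Choose a probability vector $\theta=(\theta_1,\dots,\theta_N)$
uniformly at random. Then draw variables independently, taking $y_i$ with probability $\theta_i$.
The draws are exchangeable, and the Dirichlet integral
$$\EE\Big[\prod_i\theta_i^{v_i}\Big]=\frac{\prod_iv_i!}{N(N+1)\cdots(N+m-1)}\qquad(v\in\MMM_m)$$
gives two standard facts.
\begin{itemize}
\item[(U1)] The product of $m$ draws is uniformly distributed on $\MMM_m$.
\item[(U2)] Given $m$ draws with product $v$, a further draw equals $y_i$ with probability
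$(v_i+1)/(N+m)$.
\end{itemize}

\section{Two counting lemmas}\label{sec:lemmas}

\subsection{Products of stable sets}

Let $\UUU_s$ be the set of monomials in $y_1,\dots,y_s$ that are divisible by $y_s$. For
$u\in\UUU_s$, put
$$\nu(u):=\begin{cases}s+1&\text{if $u$ is a power of $y_s$,}\\ 2s&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lem:product}
Let $G,G'$ be nonempty stable sets of monomials in $y_1,\dots,y_s$, with symmetric difference
$G\,\triangle\,G'$. Then
$$|GG'\cap\UUU_s|\geq|(G\,\triangle\,G')\cap\UUU_s|+\sum_{u\in G\cap G'\cap\,\UUU_s}\nu(u).$$
\end{lemma}

\begin{proof}
Encode a monomial $u$ by the partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_s\geq0)$ with
$\lambda_i=u_i+\cdots+u_s$. Multiplication becomes addition, and $\UUU_s$ is the set where
$\lambda_s\geq1$. Removing a corner box from row $j$ replaces a factor $y_j$ by $y_{j-1}$, where
$y_0=1$. So stable sets become order ideals under containment of partitions.

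Put $F:=G\cup G'$ and $D:=G\cap G'$. These are nonempty order ideals, and $F+D\subseteq G+G'$. We
exhibit two disjoint families in $F+D$. Rounding is applied coordinatewise.

First let $\lambda\in D$ have $\lambda_s\geq1$. Every partition $\xi$ with
$\lceil\xi/2\rceil=\lambda$ has $\xi_s\geq1$, and equals
$\lceil\xi/2\rceil+\lfloor\xi/2\rfloor\in D+D$. Such a $\xi$ is obtained from $2\lambda$ by
subtracting $1$ from a final segment of each run of equal parts. If the runs have lengths
$m_1,m_2,\dots$, there are $\prod_j(m_j+1)$ choices. This is $s+1$ when there is one run, which
happens exactly for the powers of $y_s$. Otherwise it is at least $(m_1+1)(s-m_1+1)\geq2s$.

Now let $\lambda\in F\setminus D$ have $\lambda_s\geq1$. Let $\phi$ be the lexicographically
largest element of $D$ contained in $\lambda$, and put $\xi:=\lambda+\phi\in F+D$. The partition
$\lceil\xi/2\rceil$ is contained in $\lambda$ and strictly contains $\phi$, so it is not in $D$.
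Thus $\xi$ is not in the first family.

It remains to check that $\lambda\mapsto\xi$ is injective. It is triangular and monotone, like
Knothe's map. Explicitly, $\phi_i=\min(\lambda_i,n_i)$, where $n_i$ is the largest integer with
$(\phi_1,\dots,\phi_{i-1},n_i,0,\dots,0)\in D$. Once $\lambda_1,\dots,\lambda_{i-1}$ are known,
$n_i$ is known, and $\xi_i=\lambda_i+\min(\lambda_i,n_i)$ determines $\lambda_i$.
\end{proof}

\subsection{A dichotomy for random factorizations}\label{sec:dichotomy}

Make $2k$ draws from the urn of Section~\ref{sec:urn}. Let $w$ be the product of the first $k$, and
$w'$ the product of the last $k$. For $W\subseteq\MMM_k$, define
\begin{align*}
\mu(W)&:=\PP(w\in W)=|W|/|\MMM_k|,\\
\beta(W)&:=\PP(w\in W\text{ and }w'\in W),\\
\zeta(W)&:=\PP(w\notin W,\ w'\notin W,\text{ and }ww'\in W\MMM_k).
\end{align*}
Call $W$ {\em shifted} if it is closed under replacing a factor $y_j$ by $y_i$ with $i<j$. Put
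$c_k:=\frac1{20}\binom{2k}{k}^{-1}$.

\begin{lemma}\label{lem:dichotomy}
If $N$ is sufficiently large in terms of $k$, then every shifted set $W\subseteq\MMM_k$ satisfies
$$\beta(W)\geq\frac{1.7\,k}{N}\,\mu(W)\qquad\text{or}\qquad\zeta(W)\geq c_k\,\mu(W).$$
\end{lemma}

\begin{proof}
We may assume $W\neq\varnothing$, and we omit $W$ from the notation. All $o(1)$ terms refer to
$N\to\infty$ with $k$ fixed, and are uniform in $W$. Let $\pi$ be the proportion of
$v\in\MMM_{k-1}$ with $y_1v\in W$.

Put $f(\theta):=\PP(w\in W\mid\theta)$, so that $\beta=\EE[f^2]$. The quantity $\EE[f\theta_1]$ is
the probability that $w\in W$ and the next draw is $y_1$. By (U2),
$$\EE[f\theta_1]\geq\frac{\mu+\PP(w\in W,\ y_1\text{ divides }w)}{N+k}
=\frac1{N+k}\Big(\mu+\frac{\pi k}{N+k-1}\Big).$$
Since $\EE[\theta_1^2]=2/(N(N+1))$, the Cauchy--Schwarz inequality gives
$$\beta\geq\Big(\frac12-o(1)\Big)\Big(\mu+\frac{\pi k}{N}\Big)^2.$$
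If $\pi\geq0.9$, the square is at least $4\mu\pi k/N\geq3.6\,k\mu/N$. If $\mu\geq4k/N$, it is at
least $4k\mu/N$. In either case the first alternative holds.

So assume that $\pi<0.9$ and $\mu<4k/N$. Let $t$ be the largest integer such that some element of
$W$ involves only variables of index at least $t$. As $W$ is shifted, it contains every monomial of
degree $k$ in $y_1,\dots,y_t$. Hence $\mu\geq(t/N)^k$, and so $t=o(N)$.

Suppose that $w\in W$, and let $y_j$ be its variable of least index, so that $j\leq t$. Write
$w'=y_lv$, where $y_l$ is draw number $k+1$. Exchanging $y_j$ and $y_l$ gives a second factorization
$$ww'=zz',\qquad z:=y_jv,\qquad z':=y_lw/y_j.$$
We bound the chance that either new factor lies in $W$.

If $z\in W$ then $y_1v\in W$. Given $w$, the chance that $v$ shares a variable with $w$ is $o(1)$ by
(U2). Each monomial of $\MMM_{k-1}$ coprime to $w$ occurs as $v$ with conditional probability
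$$\frac{(k-1)!}{(N+k)\cdots(N+2k-2)}\leq\frac1{|\MMM_{k-1}|}.$$
Therefore $\PP(w\in W,\,z\in W)\leq(\pi+o(1))\mu$.

A pair $(w,l)$ with $w\in W$ and $z'\in W$ is determined by $z'$, a variable $y_l$ dividing $z'$,
and an index $j\leq t$. So there are at most $kt|W|$ such pairs. By (U1) and (U2), each has
probability at most $(k+1)/(N|\MMM_k|)$. Therefore $\PP(w\in W,\,z'\in W)=o(\mu)$.

Call $p\in\MMM_{2k}$ {\em good} if it lies in $W\MMM_k$ and also factors into two elements of
$\MMM_k\setminus W$. We have shown that $ww'$ is good with probability at least
$(0.1-o(1))\mu\geq\mu/20$. Given $ww'=p$, exchangeability shows that each factorization of $p$ into
two elements of $\MMM_k$ occurs as $(w,w')$ with probability at least $\binom{2k}{k}^{-1}$. Hence
$\zeta\geq c_k\mu$.
\end{proof}

\section{Levels and the proof of Theorem~\ref{thm:simplex}}\label{sec:simplex}

Throughout this section, $k$ is fixed, $d$ is sufficiently large in terms of $k$, and
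$C:=C_{d,k}$. We work with a stable set $B$ of monomials in $y_1,\dots,y_d$ that contains all
monomials of degree at most $k$.

\subsection{Sorting monomials by level}

If $a=y_{i_1}\cdots y_{i_n}$ with $i_1\leq\cdots\leq i_n$ and $n>m$, the {\em $m$-level} of $a$ is
$i_{n-m}$. The monomials of $m$-level $s$ are exactly the products $uw$, where $u\in\UUU_s$ and $w$
has degree $m$ in $y_s,\dots,y_d$. This expression is unique.

Let $Y_s$ be the number of elements of $B$ of $k$-level $s$. Let $X_s$ be the number of elements of
$B^2$ of $2k$-level $s$. Then
\begin{equation}\label{eq:totals}
|B|=\binom{d+k}{k}+\sum_{s=1}^dY_s,\qquad|B^2|\geq\sum_{s=1}^dX_s.
\end{equation}
We treat low and high levels separately, using the cutoff
$$r:=\left\lfloor\frac{c_k\,d}{120\,k}\right\rfloor.$$

\subsection{Low levels}

\begin{prop}\label{prop:low}
One has $X_1\geq CY_1$. For $2\leq s\leq2r$, one has
$$X_s\geq\Big(1+\frac{s-1}{5d}\Big)CY_s-O_{d,k}(1).$$
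\end{prop}

\begin{proof}
Fix $s\leq2r$ and put $N:=d-s+1\geq d/2$. We use the notation of Section~\ref{sec:dichotomy} with
the $N$ variables $y_s,\dots,y_d$. Put
$$\rho_N:=\frac{|\MMM_{2k}|}{|\MMM_k|},\qquad\delta:=\frac{k(s-1)}{N}\leq\frac{c_k}{30}.$$
Then $C=2\rho_d$. Since $\rho_{n+1}/\rho_n=(n+2k)/(n+k)\leq1+k/N$ for $n\geq N$,
\begin{equation}\label{eq:loss}
\rho_d/\rho_N\leq e^{\delta}\leq1+1.01\,\delta.
\end{equation}

For $w\in\MMM_k$ and $u\in\UUU_s$, define
$$G_w:=\{\text{monomials $v$ in $y_1,\dots,y_s$}:vw\in B\},\qquad W_u:=\{w\in\MMM_k:uw\in B\}.$$
Each $G_w$ is stable and contains $1$. Each $W_u$ is shifted, and $Y_s=\sum_u|W_u|$. Write
$\mu_u,\beta_u,\zeta_u$ for $\mu(W_u),\beta(W_u),\zeta(W_u)$.

For $p\in\MMM_{2k}$, let $X(p)$ be the number of $u\in\UUU_s$ with $up\in B^2$. By (U1),
$X_s=|\MMM_{2k}|\cdot\EE[X(ww')]$. We bound this expectation in two ways.

First, $X(ww')\geq|G_wG_{w'}\cap\UUU_s|$. A monomial $u\in\UUU_s$ lies in exactly one of
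$G_w,G_{w'}$ with probability $2\mu_u-2\beta_u$, and in both with probability $\beta_u$. So
Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:first}
\EE[X(ww')]\geq\sum_{u\in\UUU_s}\big(2\mu_u+(\nu(u)-2)\beta_u\big).
\end{equation}
When $s=1$ we have $\nu(u)=2$ and $N=d$, so this reads $X_1\geq2\rho_dY_1=CY_1$.

Second, $\MMM_k\subseteq B$, so $up\in B^2$ whenever $p\in W_u\MMM_k$. Hence
\begin{equation}\label{eq:second}
\EE[X(ww')]\geq\sum_{u\in\UUU_s}\big(2\mu_u-\beta_u+\zeta_u\big).
\end{equation}

Now let $s\geq2$, and average \eqref{eq:first} and \eqref{eq:second} with weights $0.9$ and $0.1$.
Each power of $y_s$ contributes a nonnegative term, which we discard. Every other $u$ has
$\nu(u)=2s$, and contributes at least
$$2\mu_u+1.7(s-1)\beta_u+0.1\,\zeta_u.$$
We have $1.7^2>2.8$ and $0.1\,c_k\geq3\delta$. So under either alternative of
Lemma~\ref{lem:dichotomy}, this contribution is at least $2\mu_u(1+1.4\,\delta)$. Put
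$Y_s^\circ:=\sum_{j\geq1}|W_{y_s^j}|$. Using \eqref{eq:loss}, we obtain
$$X_s\geq2\rho_N(1+1.4\,\delta)(Y_s-Y_s^\circ)\geq(1+0.3\,\delta)\,C\,(Y_s-Y_s^\circ).$$

Finally we bound $Y_s^\circ$. If $y_s^Jw\in B$, then by stability $B$ contains the $\binom{J+1}{2}$
monomials $y_1^iy_s^jw$ with $j\geq1$ and $i+j\leq J$. All have $k$-level $s$, so
$J\leq\sqrt{2Y_s}$. Hence $Y_s^\circ\leq|\MMM_k|\sqrt{2Y_s}$. Since $\delta>0$, it follows that
$X_s\geq(1+0.2\,\delta)\,CY_s-O_{d,k}(1)$. To finish, note that $\delta\geq(s-1)/d$.
\end{proof}

\subsection{High levels}

\begin{prop}\label{prop:high}
One has $\displaystyle\sum_{s>r}X_s\geq d^{\,k+1/2}\sum_{s>2r}Y_s$.
\end{prop}

\begin{proof}
Count the variables of a monomial with multiplicity. The sum on the right is the size of the set
$H$ of elements of $B$ having at least $k+1$ factors of index greater than $2r$. The sum on the
left is the size of the set $T$ of elements of $B^2$ having at least $2k+1$ factors of index
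greater than $r$. We may assume $H\neq\varnothing$. By stability, $B$ then contains every monomial
of degree $k+1$ in $y_1,\dots,y_{2r}$.

Put $I:=\{y_{r+1},\dots,y_{2r}\}$ and $h:=\lceil(k+1)\log_2d\rceil\geq2k+1$. Let $H_1$ consist of
the elements of $H$ divisible by at least $h$ distinct variables from $I$, and let
$H_2:=H\setminus H_1$.

For $a\in H_1$, the monomials in \eqref{eq:halving} lie in $T$, and there are at least $2^h$ of
them. So $|T|\geq d^{k+1}|H_1|$.

For $a\in H_2$, multiply $a$ by each squarefree monomial of degree $k+1$ in the variables $I$. The
products lie in $T$. Each involves at most $h+k$ distinct variables from $I$, so it arises at most
$(h+k)^{k+1}$ times. Thus
$$|T|\geq\binom{r}{k+1}(h+k)^{-(k+1)}\,|H_2|.$$

One of $H_1,H_2$ has at least $|H|/2$ elements. Since $r$ grows linearly in $d$ and $h$ grows
logarithmically, $|T|\geq d^{k+1/2}|H|$ for large $d$.
\end{proof}

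\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
By Propositions~\ref{prop:flat} and~\ref{prop:stable}, there is a set $B$ as above with $|B|=|A|$
and $|B^2|\leq|A+A|$. Proposition~\ref{prop:low} gives $X_s\geq CY_s-O_{d,k}(1)$ for $s\leq r$. For
the remaining levels, average Propositions~\ref{prop:low} and~\ref{prop:high} with weights
$1-d^{-1/4}$ and $d^{-1/4}$:
$$\sum_{s>r}X_s\geq(1-d^{-1/4})\Big(1+\frac{r}{5d}\Big)C\sum_{r<s\leq2r}Y_s
+d^{\,k+1/4}\sum_{s>2r}Y_s-O_{d,k}(1).$$
As $d\to\infty$, the ratio $r/d$ tends to a positive constant, and $C=O_k(d^k)$. So both
coefficients on the right are at least $C$ for large $d$. Now \eqref{eq:totals} gives
$|B^2|\geq C|B|-O_{d,k}(1)$.

No nonzero polynomial of degree at most $k$ vanishes on $\Delta_{d,k}$. Indeed, the polynomials
$\prod_i\binom{x_i}{a_i}$ for $a\in\Delta_{d,k}$ form a basis in these degrees, and their matrix of
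values on $\Delta_{d,k}$ is unitriangular. Hence $K(\Delta_{d,k})\geq C$. The cylinders in
\eqref{eq:cylinder} give the reverse inequality, and show that $C$ is optimal.
\end{proof}

\begin{remark}\label{rmk:small-d}
The theorem can fail when $k$ is large compared with $d$. As $L\to\infty$, the doubling of
$\Delta_{d,k}\cup(\{0,\dots,L\}^{d-1}\times\{0\})$ tends to $2^{d-1}+k$. On the other hand,
$$C_{d,k}=2\prod_{i=1}^{d-1}\frac{2k+i}{k+i}\geq2^d\Big(1-\frac{d^2}{4k}\Big).$$
For $k=d^2$ and $d\geq9$, it follows that $K(\Delta_{d,k})<C_{d,k}$.
\end{remark}

\begin{question}
What is the least possible $d_0(k)$? For large $d$, can the error term in
Theorem~\ref{thm:simplex} be taken to be $\binom{d+2k-1}{2k}$, as in \eqref{eq:cylinder}?
\end{question}

\section{The Vandermonde determinant and the proof of Theorem~\ref{thm:perm}}\label{sec:perm}

The permutohedron contains no large affine cube, but $\Pi_d^\flat$ is a large box. This box is
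Artin's monomial basis for the coinvariant algebra of the symmetric group.

\begin{lemma}\label{lem:artin}
If $A\supseteq\Pi_d$, then $A^\flat$ contains every divisor of $y_1^{d-1}y_2^{d-2}\cdots y_{d-1}$.
\end{lemma}

\begin{proof}
The space $E_A$ contains
$$\sum_{\sigma}\operatorname{sgn}(\sigma)\,e^{\sigma(1)y_1+\cdots+\sigma(d)y_d}
=e^{y_1+\cdots+y_d}\prod_{i<j}(e^{y_j}-e^{y_i}),$$
where $\sigma$ runs over the permutations of $\{1,\dots,d\}$. The least monomial of the right side
is $\prod_{i<j}y_i$. Now apply Proposition~\ref{prop:flat}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Put $B:=A^\flat$, and let $z(a)$ be the number of indices $i$ with $a_i=0$. By \eqref{eq:halving},
$$|B^2|\geq\sum_{a\in B}2^{d-z(a)}.$$

For a second bound, associate to $a\in B$ the monomials $b$ satisfying
$$b_i=a_i+d-i\quad\text{if }a_i>0,\qquad\qquad0\leq b_i\leq d-i\quad\text{if }a_i=0.$$
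They lie in $B^2$ by Lemma~\ref{lem:artin}. Each one determines $a$, through
$a_i=\max(b_i-d+i,0)$. Their number is $\prod_{i:a_i=0}(d-i+1)$, a product of $z(a)$ distinct
positive integers. Hence
$$|B^2|\geq\sum_{a\in B}z(a)!\,.$$
Averaging the two bounds and using Proposition~\ref{prop:flat} proves the first assertion.

Write $\ell:=\log_2d$ and $z_0:=\lceil d/(\ell-2\log_2\ell)\rceil$. For large $d$ we have
$z_0!\geq(z_0/e)^{z_0}\geq2^d$. So $2^{d-z}+z!\geq2^{d-z_0}$ for every $z$, and
$$\log_2K(\Pi_d)\geq d-z_0-1=d-\frac d\ell-O\Big(\frac{d\log\ell}{\ell^2}\Big).$$

For the upper bound, let $0\leq c\leq d-2$. Let $\Lambda\subset\ZZ^d$ be the lattice of vectors
with sum zero whose last $c$ coordinates vanish. It has rank $d-c-1$, and $\Pi_d$ meets exactly
$d!/(d-c)!$ of its cosets. Let $Q$ be a box of side $L$ with respect to a basis of $\Lambda$, and put
$A:=\Pi_d\cup Q$. As $L\to\infty$,
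$$|A+A|\leq|Q+Q|+|Q+\Pi_d|+|\Pi_d+\Pi_d|\leq\Big(2^{d-c-1}+\frac{d!}{(d-c)!}+o(1)\Big)|A|.$$
Choose $c:=\lfloor d/(\ell+1)\rfloor$, so that $d!/(d-c)!\leq d^c\leq2^{d-c}$. Then
$$\log_2K(\Pi_d)\leq d-c+1=d-\frac d\ell+O\Big(\frac d{\ell^2}\Big).\qedhere$$
\end{proof}

\begin{question}
Is $K(\Pi_d)$ asymptotic to $\min_c\big(2^{d-c-1}+d!/(d-c)!\big)$?
\end{question}

\end{document}
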